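\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\IA}{\mathsf{IA}}
\newcommand{\mcg}{\mathsf{MCG}}
\newcommand{\PS}{\mathsf{P\Sigma}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathcal N}}

\title{The Failure of Koberda's Theorem for $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Koberda, any finitely many mapping classes have powers that lie in a right-angled Artin group. We show that the analogous statement for $\Out(F_n)$ is false for every $n \ge 4$. There are three Dehn twists such that, whichever non-zero powers are taken, the group they generate does not virtually embed in a right-angled Artin group, or even in a mapping class group. No example consists of fewer Dehn twists. The same obstruction shows that the loop braid groups on at least three loops do not virtually embed in mapping class groups.
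\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Relations among mapping classes become simple when the classes are replaced by high powers. Ivanov \cite{iv} and McCarthy \cite{mc} proved that any two mapping classes have powers that commute or generate a free group. Koberda \cite{ko} extended this to any number of elements. Suppose that each of $f_1,\ldots,f_k$ is a Dehn twist or is pseudo-Anosov on a connected subsurface, and that the collection is irredundant, which means essentially that no two of its members have a common non-zero power. Then $f_1^N,\ldots,f_k^N$ are the standard generators of a right-angled Artin group for all large $N$. A geometric version is due to Clay, Leininger and Mangahas \cite{clm}. Applying Koberda's theorem to the components of Thurston normal forms shows that mapping class groups have the following property.

\begin{itemize}
\item[(K)] For any elements $f_1,\ldots,f_k$ there exists $N \ge 1$ such that $\langle f_1^N,\ldots,f_k^N\rangle$ embeds in a right-angled Artin group.
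\end{itemize}

Several cases of (K) are known for the outer automorphism group $\Out(F_n)$ of the free group of rank $n$. Bestvina, Feighn and Handel \cite{bfh} treated pairs of fully irreducible elements, Clay and Pettet \cite{cp} treated filling pairs of Dehn twists, and Bering \cite{be} treated all pairs of linearly growing elements. Taylor \cite{ta} obtained right-angled Artin groups from powers of elements that are fully irreducible on suitably placed free factors. These results lead one to ask whether (K) holds for $\Out(F_n)$ without restriction. In this paper we show that it does not.

It has long been known that $\Out(F_n)$ itself is not a subgroup of a right-angled Artin group. Formanek and Procesi \cite{fp} found a non-linear subgroup of $\Aut(F_3)$, and hence of $\Out(F_n)$ for $n \ge 4$. It is an HNN extension of $F_2 \times F_2$ in which the diagonal is conjugated onto a factor. Brendle and Hamidi-Tehrani \cite{bh} showed that this group embeds in no mapping class group. These facts do not decide (K), because the defining relation is lost when the stable letter is replaced by a power. We need an obstruction that survives taking powers.

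To see where it comes from, suppose that two copies $p(K)$ and $p'(K)$ of a non-abelian free group $K$ act on disjoint subsurfaces. The diagonal action $g \mapsto p(g)p'(g)$ remembers the subsurfaces. Any other way of writing it as a product of two commuting actions is obtained, up to a solvable error, by redistributing the same subsurfaces between the two factors.

Now let $F_3 = \langle a,b\rangle * \langle z\rangle$ and, for $g \in \langle a,b\rangle$, let $\delta_g$ be the automorphism that conjugates $\langle a,b\rangle$ by $g$ and fixes $z$. Then $g \mapsto \delta_g$ is the product of two commuting actions, one of which is by the inner automorphisms $i_g$. Since $i_z$ commutes with every $\delta_g$, conjugating by $i_z^N$ gives a second such product. The elements $i_g$ and $i_z^N i_g i_z^{-N}$ generate a free group for all $g \neq 1$ and $N \ne 0$, which cannot happen on a surface. We call such a pair of products a {\em crossing}. The powers of three well chosen elements always generate enough of this picture to contain a crossing.

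In the following statement, which is proved in section~\ref{s:three}, a basis element whose image is not given is fixed.

\vspace{.1in}
\noindent{\em {\bf Theorem~\ref{t:main} (Three Twist Theorem)} Let $n \ge 4$, let $a,b,z,y_1,\ldots,y_{n-3}$ be a basis of $F_n$, and let $\phi_1,\phi_2,\phi_3 \in \Out(F_n)$ be the Dehn twists given by
\begin{align*}
\phi_1 &:\ b \mapsto aba^{-1}, \quad y_j \mapsto z^{-1}y_jz \ \text{ for all } j,\\
\phi_2 &:\ a \mapsto bab^{-1},\\
\phi_3 &:\ y_j \mapsto b^{-1}y_jb \ \text{ for all } j.
\end{align*}
If $m_1,m_2,m_3$ are non-zero integers, then no finite index subgroup of $\langle \phi_1^{m_1},\phi_2^{m_2},\phi_3^{m_3}\rangle$ embeds in a right-angled Artin group or in a mapping class group.}
\vspace{.1in}

By Bering's theorem there is no such example with two Dehn twists. The same construction shows that $\Aut(F_n)$ satisfies (K) if and only if $n \le 2$. Our examples in $\Out(F_n)$ need rank four, and we prove nothing about $\Out(F_3)$.

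Crossings occur in many other groups of automorphisms. In section~\ref{s:further} we find them in the loop braid groups, in the upper triangular McCool groups, in the normal closure of any non-zero power of a Nielsen automorphism, and in every term of the Johnson filtration. Except in low rank, then, none of these groups virtually embeds in a mapping class group.

The use of the diagonal in a product of free subgroups of $\Aut(F_3)$ goes back to \cite{fp}, and the study of such products in mapping class groups by cutting the surface goes back to \cite{bh}. The closest recent work is that of Wu and Ye \cite{wy}, who prove that pure braid groups fail in general to be virtually special. As we explain in Remark~\ref{r:wy}, their theorem can also be turned into a counterexample to (K), with more generators. It gives no obstruction to embedding in a mapping class group, and we do not use it.

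\section{Preliminaries}\label{s:prelim}

The first and second derived subgroups of a group $K$ are denoted $K'$ and $K''$. If $K$ is a non-abelian free group then $K''$ is non-trivial, and every non-trivial normal subgroup of $K$ is a non-abelian free group. A group {\em virtually embeds} in $E$ if one of its finite index subgroups embeds in $E$.

\subsection{Automorphisms and Dehn Twists}

Automorphisms are composed from right to left. The inner automorphism $i_g$ is defined by $i_g(w) = gwg^{-1}$, so that
\begin{equation}\label{e:inner}
\Phi\, i_g\, \Phi^{-1} = i_{\Phi(g)}
\end{equation}
for every automorphism $\Phi$.

Suppose that $F_n = G_1 *_{\langle c\rangle} G_2$. The automorphism that conjugates one of the two factors by a power of $c$ and fixes the other determines an element of $\Out(F_n)$ called a {\em one-edge Dehn twist}. A {\em Dehn twist} in the sense of Cohen and Lustig \cite{cl} is a product of twists along the edges of a single splitting of $F_n$ with cyclic edge groups. Dehn twists grow at most linearly.

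\begin{lemma}\label{l:extend}
Suppose that $F_n = G * Y$, where $G$ and $Y$ are non-trivial. Extending automorphisms of $G$ by the identity on $Y$ defines an embedding $\Aut(G) \to \Out(F_n)$.
\end{lemma}

\begin{proof}
If the extension equals $i_w$, then $w$ centralizes $Y$ and normalizes $G$. Free factors are malnormal, so $w \in Y \cap G$ is trivial.
\end{proof}

\subsection{Reducing Mapping Classes}

Let $S$ be a compact connected orientable surface with negative Euler characteristic. Its {\em mapping class group} $\mcg(S)$ is the group of isotopy classes of orientation preserving homeomorphisms. Isotopies are not required to fix the boundary, so boundary components play the role of punctures. The groups defined by fixing boundary components pointwise embed in mapping class groups of larger surfaces \cite[Theorem~3.18]{fm} and need no separate treatment. We write $\mcg_3(S)$ for the finite index subgroup that acts trivially on $H_1(S;\Z/3\Z)$.

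Fix a hyperbolic metric on $S$ with geodesic boundary. A {\em curve} is a simple closed geodesic in the interior of $S$, and a {\em multicurve} is a possibly empty set of disjoint curves. The {\em pieces} of a multicurve $\sigma$ are the components of the surface obtained by cutting $S$ along $\sigma$. We identify the interior of a piece with an open subset of $S$. When we say that one piece is contained in another, we refer to these open sets.

The next lemma collects the facts from surface theory that we use. They are proved in \cite{iv}; see Chapter~1 for (1), Chapter~7 for (4) and Chapter~8 for (5). Items (2) and (3) are also standard parts of the Nielsen--Thurston theory \cite{fm}.

\begin{lemma}\label{l:ivanov}
Suppose that a subgroup $P < \mcg_3(S)$ preserves a multicurve $\sigma$.
\begin{enumerate}
\item $P$ preserves each curve of $\sigma$, each side of each such curve and each piece $Y$ of $\sigma$. The image $P_Y$ of the restriction homomorphism $P \to \mcg(Y)$, $f \mapsto f_Y$, is torsion free.
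\item Let $Z$ be a piece of a multicurve $\mu \subset \sigma$ and let $f \in P$. If $f_Y$ is trivial for every piece $Y$ of $\sigma$ that is contained in $Z$, then $f_Z$ is a product of powers of the Dehn twists about the curves of $\sigma$ in the interior of $Z$. This includes the case that $\mu$ is empty and $Z = S$.
\item If $f \in P$ and $f_Y$ is pseudo-Anosov, then there are curves in the interior of $Y$, and every curve in $S$ that meets the interior of $Y$ has infinite orbit under $f$.
\item If $\sigma$ is maximal among $P$-invariant multicurves, then every non-trivial normal subgroup of $P_Y$ contains a pseudo-Anosov element.
\item The centralizer in $\mcg(Y)$ of a pseudo-Anosov element is virtually cyclic.
\end{enumerate}
\end{lemma}

In (4), maximality says that $P_Y$ preserves no non-empty multicurve in $Y$, so that it is irreducible. A non-trivial normal subgroup is infinite by (1). Item (4) is therefore Ivanov's theorem that infinite normal subgroups of irreducible groups are irreducible and contain pseudo-Anosov elements.

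\subsection{Right-Angled Artin Groups}

A {\em right-angled Artin group} is given by a set of generators, together with relations saying that certain pairs of generators commute. The set of generators may be infinite.

\begin{lemma}\label{l:raag}
Every finitely generated subgroup of a right-angled Artin group embeds in a mapping class group.
\end{lemma}

\begin{proof}
The subgroup lies in the subgroup generated by finitely many standard generators, which is a finitely generated right-angled Artin group. Every such group embeds in a mapping class group by \cite{ko} or \cite{clm}.
\end{proof}

\section{Factorizations}\label{s:fact}

In this section we define crossings, prove that mapping class groups contain none, and construct them in automorphism groups of free products.

\subsection{Definitions}

\begin{definition}
A {\em factorization} of a homomorphism $\delta : K \to E$ is a pair $(p,p')$ of homomorphisms $K \to E$ such that every element of $p(K)$ commutes with every element of $p'(K)$, and $\delta(g) = p(g)p'(g)$ for all $g \in K$.
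\end{definition}

\begin{definition}\label{d:crossing}
A {\em crossing} in a group $E$ consists of a non-abelian free group $K$, a homomorphism $\delta : K \to E$ and two factorizations $(p,p')$ and $(q,q')$ of $\delta$, with the property that $p(g)$ and $q(g)$ generate a free group of rank two for every non-trivial $g \in K$.
\end{definition}

\begin{remark}\label{r:restrict}
The restriction of a crossing to a non-abelian subgroup of $K$ is a crossing. Suppose that $E$ contains a crossing. Restricting to a subgroup of rank two shows that some finitely generated subgroup of $E$ contains a crossing. If $E_0$ has finite index in $E$, then the intersection of the preimages of $E_0$ under $p,p',q$ and $q'$ has finite index in $K$. Thus $E_0$ contains a crossing too.
\end{remark}

\subsection{Factorizations in the Mapping Class Group}

\begin{notn}\label{n:large}
Let $K$ be any group and let $(p,p')$ be a factorization of $\delta : K \to \mcg_3(S)$, with $p$ and $p'$ also taking values in $\mcg_3(S)$. Let $P = p(K)p'(K)$ and $D = \delta(K) < P$. Choose a maximal $P$-invariant multicurve $\sigma$. A piece $Y$ of $\sigma$ is {\em large} if $P_Y$ is non-abelian. We write $p_Y,p'_Y$ and $\delta_Y$ for the induced homomorphisms $K \to \mcg(Y)$.

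Given a second such factorization $(q,q')$ of $\delta$, let $Q = q(K)q'(K)$, choose a maximal $Q$-invariant multicurve $\tau$, and call a piece $Y$ of $\tau$ large if $Q_Y$ is non-abelian.
\end{notn}

\begin{lemma}\label{l:one factor}
If $Y$ is a large piece of $\sigma$, then one of $p_Y$ and $p'_Y$ is trivial and the other equals $\delta_Y$. In particular, $D_Y = P_Y$.
\end{lemma}

\begin{proof}
Suppose that both $p_Y(K)$ and $p'_Y(K)$ are non-trivial. They are normal in $P_Y$, so each contains a pseudo-Anosov element by Lemma~\ref{l:ivanov}(4). Each then centralizes a pseudo-Anosov element of the other. By items (1) and (5) of that lemma, both groups are torsion free and virtually cyclic, and hence cyclic. Since they commute and generate $P_Y$, the group $P_Y$ is abelian. This contradicts the assumption that $Y$ is large. Thus one of the two homomorphisms is trivial, and the other is their product $\delta_Y$.
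\end{proof}

It follows that the large pieces depend only on $\delta$.

\begin{lemma}\label{l:same pieces}
The multicurves $\sigma$ and $\tau$ have the same large pieces.
\end{lemma}

\begin{proof}
Let $Y$ be a large piece of $\sigma$. The commutator subgroup of $P_Y$ is non-trivial and normal, and $P_Y = D_Y$ by Lemma~\ref{l:one factor}. Lemma~\ref{l:ivanov}(4) therefore provides $f \in D'$ such that $f_Y$ is pseudo-Anosov. Since $D < Q$, the class $f$ fixes each curve of $\tau$. By Lemma~\ref{l:ivanov}(3), no curve of $\tau$ meets the interior of $Y$. Hence $Y$ is contained in a piece $Y_1$ of $\tau$.

A curve in the interior of $Y$ lies in the interior of $Y_1$ and has infinite orbit under $f$, so $f_{Y_1}$ is non-trivial. As $f \in Q'$, the group $Q_{Y_1}$ is non-abelian and $Y_1$ is large.

The same argument, with the two factorizations interchanged, shows that $Y_1$ is contained in a piece $Y_2$ of $\sigma$. Distinct pieces of $\sigma$ have disjoint interiors, so $Y = Y_1 = Y_2$. This proves that every large piece of $\sigma$ is a large piece of $\tau$. The converse follows by symmetry.
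\end{proof}

\begin{proposition}\label{p:metabelian}
With notation as above, the group $\langle p(g),q(g)\rangle$ is metabelian for every $g \in K''$.
\end{proposition}

\begin{proof}
Let $\mu$ be the set of curves of $\sigma$ that have a large piece on at least one side. By Lemma~\ref{l:same pieces}, $\mu$ is also the set of curves of $\tau$ that have a large piece on at least one side. Lemma~\ref{l:ivanov}(1) implies that $\mu$ is invariant under both $P$ and $Q$. Each piece of $\mu$ either is one of the large pieces or contains no large piece of $\sigma$ or $\tau$. We claim that the restrictions of $p(g)$ and $q(g)$ to each piece of $\mu$ commute.

If $Y$ is a large piece then, by Lemma~\ref{l:one factor}, each of $p(g)_Y$ and $q(g)_Y$ is either trivial or equal to $\delta(g)_Y$. So they commute.

Let $Z$ be any other piece of $\mu$. For each piece $Y$ of $\sigma$ in $Z$ the group $P_Y$ is abelian, so $p(K')$ restricts trivially to $Y$. By Lemma~\ref{l:ivanov}(2), the restriction of $p(K')$ to $Z$ lies in the group generated by the Dehn twists about the curves of $\sigma$ in the interior of $Z$. That group is abelian, so $p(K'')$ restricts trivially to $Z$. Thus $p(g)_Z$ is trivial, and the claim is verified.

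The claim says that $\langle p(g),q(g)\rangle$ has abelian image in the product of the mapping class groups of the pieces of $\mu$. By Lemma~\ref{l:ivanov}(2), the kernel of this restriction lies in the abelian group generated by the Dehn twists about the curves of $\mu$.
\end{proof}

\begin{cor}\label{c:obstruction}
A group that contains a crossing does not virtually embed in any mapping class group or in any right-angled Artin group.
\end{cor}

\begin{proof}
Suppose that $E$ contains a crossing and virtually embeds in $\mcg(S)$. Then some finite index subgroup of $E$ embeds in $\mcg_3(S)$, and so $\mcg_3(S)$ contains a crossing by Remark~\ref{r:restrict}. Choose a non-trivial $g \in K''$. The group $\langle p(g),q(g)\rangle$ is free of rank two by Definition~\ref{d:crossing} and is metabelian by Proposition~\ref{p:metabelian}, which is a contradiction.

If $E$ virtually embeds in a right-angled Artin group then, by Remark~\ref{r:restrict}, some finitely generated subgroup of that group contains a crossing. Lemma~\ref{l:raag} reduces this to the previous case.
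\end{proof}

\subsection{Factorizations for Free Products}

\begin{notn}\label{n:product}
Suppose that $G = A * B$, that $a,b \in A$ generate a free group of rank two and that $z \in B$ has infinite order. The main example is $G = F_3$, with $A = \langle a,b\rangle$ and $B = \langle z\rangle$.

For $g \in A$, define $\delta_g \in \Aut(G)$ by
$$\delta_g|A = i_g|A \qquad\text{and}\qquad \delta_g|B = \text{identity}.$$
Then $\delta : g \mapsto \delta_g$ is a homomorphism $A \to \Aut(G)$. For $g \in A$ and $N \ge 1$, let
\begin{align*}
p(g) &= i_g, & p'(g) &= i_g^{-1}\delta_g,\\
q_N(g) &= i_z^N\, p(g)\, i_z^{-N}, & q_N'(g) &= i_z^N\, p'(g)\, i_z^{-N}.
\end{align*}
\end{notn}

\begin{lemma}\label{l:crossing}
Let $K < A$ be a non-abelian free group, let $N \ge 1$, and let $E < \Aut(G)$ be a subgroup that contains $\delta(K)$, $p(K)$ and $q_N(K)$. Then $E$ contains a crossing.
\end{lemma}

\begin{proof}
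The automorphism $p'(g)$ is the identity on $A$ and sends each $w \in B$ to $g^{-1}wg$. For $g,h \in A$ and $w \in B$ we have
$$p'(g)p'(h)(w) = p'(g)(h^{-1}wh) = h^{-1}g^{-1}wgh = p'(gh)(w),$$
so $p'$ is a homomorphism. Since $p'(g)$ fixes $h$, it commutes with $p(h) = i_h$ by (\ref{e:inner}). Thus $(p,p')$ is a factorization of $\delta$.

Since $\delta_g$ fixes $z$, it commutes with $i_z$. Conjugating by $i_z^N$ therefore shows that $(q_N,q_N')$ is another factorization of $\delta$. The identities $p'(g) = p(g)^{-1}\delta_g$ and $q'_N(g) = q_N(g)^{-1}\delta_g$ show that all four homomorphisms map $K$ into $E$.

If $g \in K$ is non-trivial, then it has infinite order. By the normal form theorem for free products, $g$ and $z^Ngz^{-N}$ generate a free group of rank two. The center of $G$ is trivial, so the corresponding inner automorphisms $p(g)$ and $q_N(g)$ also generate a free group of rank two.
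\end{proof}

\section{The Three Twist Theorem}\label{s:three}

We keep Notation~\ref{n:product}. With five generators there is little left to prove, and this easier case shows what is needed in general.

\begin{ex}\label{ex:five}
The group generated by the $N^{th}$ powers of $i_a, i_b, \delta_a, \delta_b$ and $i_z$ contains $\delta(K)$, $p(K)$ and $q_N(K)$ for $K = \langle a^N,b^N\rangle$. It therefore contains a crossing for every $N \ge 1$.
\end{ex}

To reach three generators we discard $i_a$ and multiply the commuting elements $\delta_a$ and $i_z$ together. The powers of the resulting elements still produce the three homomorphisms, but on a smaller group $K$.

\subsection{Three Generators}

\begin{proposition}\label{p:three}
Let $\Phi_1 = \delta_a i_z$, $\Phi_2 = \delta_b$ and $\Phi_3 = i_b$. Then
$$\Gamma_N = \langle \Phi_1^N,\Phi_2^N,\Phi_3^N\rangle < \Aut(G)$$
contains a crossing for every $N \ge 1$.
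\end{proposition}

\begin{proof}
For $k \in \Z$ let $b_k = a^{kN}b^Na^{-kN}$. These elements are a basis of a free subgroup $L < A$. Denote the normal closure of $b_k$ in $L$ by $L_k$, and note that $a^NL_0a^{-N} = L_1$.

Since $i_z$ commutes with $\delta(A)$, we have $\Phi_1^N = \delta_{a^N}\,i_{z^N}$ and
$$\Phi_1^{kN}\,\Phi_2^N\,\Phi_1^{-kN} = \delta_{b_k}$$
for all $k \in \Z$. Hence
\begin{equation}\label{e:delta}
\delta(L) < \Gamma_N.
\end{equation}

Next, $\Phi_3^N = i_{b_0}$. By (\ref{e:inner}), $\delta_h\, i_{b_0}\, \delta_h^{-1} = i_{hb_0h^{-1}}$ for all $h \in L$. Together with (\ref{e:delta}) this gives
\begin{equation}\label{e:p}
p(L_0) < \Gamma_N.
\end{equation}

If $g \in A$ then $\Phi_1^N(g) = z^N(a^Nga^{-N})z^{-N}$. Another application of (\ref{e:inner}) shows that
$$\Phi_1^N\, p(g)\, \Phi_1^{-N} = q_N(a^Nga^{-N}).$$
Letting $g$ range over $L_0$ and using (\ref{e:p}), we obtain
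\begin{equation}\label{e:q}
q_N(L_1) < \Gamma_N.
\end{equation}

Let $K = L_0 \cap L_1$. This is a normal subgroup of $L$, and it is non-trivial because it contains the commutator of $b_0$ and $b_1$. It is therefore a non-abelian free group. By (\ref{e:delta}), (\ref{e:p}) and (\ref{e:q}), Lemma~\ref{l:crossing} applies to $K$ and $E = \Gamma_N$.
\end{proof}

\begin{thm}{\bf (Three Twist Theorem)}\label{t:main}
Let $n \ge 4$, let $a,b,z,y_1,\ldots,y_{n-3}$ be a basis of $F_n$, and let $\phi_1,\phi_2,\phi_3 \in \Out(F_n)$ be the Dehn twists given by
\begin{align*}
\phi_1 &:\ b \mapsto aba^{-1}, \quad y_j \mapsto z^{-1}y_jz \ \text{ for all } j,\\
\phi_2 &:\ a \mapsto bab^{-1},\\
\phi_3 &:\ y_j \mapsto b^{-1}y_jb \ \text{ for all } j.
\end{align*}
If $m_1,m_2,m_3$ are non-zero integers, then no finite index subgroup of $\langle \phi_1^{m_1},\phi_2^{m_2},\phi_3^{m_3}\rangle$ embeds in a right-angled Artin group or in a mapping class group.
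\end{thm}

\begin{proof}
Let $G = \langle a,b\rangle * \langle z\rangle$ and $Y = \langle y_1,\ldots,y_{n-3}\rangle$. We first check that $\phi_1,\phi_2$ and $\phi_3$ are Dehn twists. They are twists in the splittings
$$\langle a,b\rangle *_{\langle a\rangle} \langle a,z\rangle *_{\langle z\rangle} \langle z,Y\rangle, \qquad
\langle a,b\rangle *_{\langle b\rangle} \langle b,z,Y\rangle, \qquad
G *_{\langle b\rangle} \langle b,Y\rangle$$
respectively.

Embed $\Aut(G)$ in $\Out(F_n)$ as in Lemma~\ref{l:extend}. For $w \in G$, the extension of $i_w \in \Aut(G)$ differs by an inner automorphism of $F_n$ from the automorphism that fixes $G$ and sends each $y_j$ to $w^{-1}y_jw$. The automorphisms $\delta_a$ and $\delta_b$ are given by $b \mapsto aba^{-1}$ and $a \mapsto bab^{-1}$. Thus the embedding takes $\Phi_1,\Phi_2,\Phi_3$ to $\phi_1,\phi_2,\phi_3$.

Let $N = |m_1m_2m_3|$. The group $\langle \phi_1^{m_1},\phi_2^{m_2},\phi_3^{m_3}\rangle$ contains the image of $\Gamma_N$ and so contains a crossing by Proposition~\ref{p:three}. The theorem now follows from Corollary~\ref{c:obstruction}.
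\end{proof}

\begin{remark}
Any two linearly growing elements of $\Out(F_n)$ have powers that commute or generate a free group of rank two \cite{be}. Three is therefore the least number of Dehn twists for which (K) can fail.
\end{remark}

\begin{remark}
The twist $\phi_1$ has two edges, whereas the first form of Koberda's theorem quoted in section~\ref{s:intro} concerns twists about single curves. That form fails as well. The images in $\Out(F_n)$ of $\delta_a, i_z, \delta_b$ and $i_b$ are one-edge Dehn twists, and no two of them have a common non-zero power. Their $N^{th}$ powers generate a group that contains the image of $\Gamma_N$.
\end{remark}

\begin{cor}
Suppose that $G = A*B$, where $A$ contains a free group of rank two and $B$ contains an element of infinite order. Then $\Aut(G)$ does not satisfy (K). The group $\Aut(F_n)$ satisfies (K) if and only if $n \le 2$.
\end{cor}

\begin{proof}
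The first statement follows from Proposition~\ref{p:three} and Corollary~\ref{c:obstruction}, and it applies to $G = F_n$ for $n \ge 3$. The group $\Aut(F_1)$ is finite. An index two subgroup of $\Aut(F_2)$ is isomorphic to the quotient of the braid group $B_4$ by its center \cite{dfg}, and so embeds in the mapping class group of the sphere with five holes. Property (K) passes to subgroups and to finite index overgroups, so it holds for $\Aut(F_2)$ by \cite{ko}.
\end{proof}

\subsection{Further Consequences}\label{s:further}

Let $x_1,\ldots,x_n$ be a basis of $F_n$ and, for $i \ne j$, let $\alpha_{ij}$ be the automorphism $x_i \mapsto x_j^{-1}x_ix_j$. These automorphisms generate the {\em McCool group} $\PS_n$ of all automorphisms that send each $x_i$ to a conjugate of itself \cite{mcc}. It is a finite index subgroup of the {\em loop braid group} on $n$ loops, which is also known as the welded braid group \cite{da}. The {\em upper triangular McCool group} $\PS_n^+$ is generated by the $\alpha_{ij}$ with $j < i$.

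\begin{cor}\label{c:loop}
None of the following groups virtually embeds in a mapping class group.
\begin{enumerate}
\item $\PS_n$ and the loop braid group on $n$ loops, for $n \ge 3$.
\item $\PS_n^+$, for $n \ge 4$.
\item The automorphism group of the free product of $n$ groups of order two, for $n \ge 5$.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary~\ref{c:obstruction} it suffices to find a crossing in each group.

For (1), the automorphisms $\Phi_1,\Phi_2$ and $\Phi_3$ of $F_3$ belong to $\PS_3$, which embeds in $\PS_n$.

For (2) we may assume that $n = 4$. Write $(x_1,x_2,x_3,x_4) = (a,b,z,y_1)$. The elements of $\PS_4^+$ that fix both $a$ and $b$ form a subgroup. It injects into $\Out(F_4)$ because $\langle a,b\rangle$ has trivial centralizer. It contains $\alpha_{31}\alpha_{41}\alpha_{43}$, $\alpha_{32}\alpha_{42}$ and $\alpha_{42}$, which represent $\phi_1$, $\phi_2$ and $\phi_3$. Thus $\PS_4^+$ contains a copy of $\Gamma_1$.

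For (3), apply Proposition~\ref{p:three} with $A$ the free product of the first three factors and $B$ the free product of the others.
\end{proof}

\begin{remark}
Cohen, Pakianathan, Vershinin and Wu \cite{cpvw} observed that $\PS_n^+$ closely resembles the pure braid group on $n$ strands. Suciu and Wang \cite{sw} proved that the two groups are not isomorphic for $n \ge 4$. By Corollary~\ref{c:loop}(2), they are not even abstractly commensurable.
\end{remark}

\begin{remark}\label{r:wy}
McCool's presentation \cite{mcc} of $\PS_n$ has the relations
$$[\alpha_{ij},\alpha_{kl}] = [\alpha_{ik},\alpha_{jk}] = [\alpha_{ij},\alpha_{ik}\alpha_{jk}] = 1$$
for distinct indices. The $N^{th}$ powers of the generators satisfy the same relations. They also preserve $\langle x_1^N,\ldots,x_n^N\rangle$ and act on it as the $\alpha_{ij}$ act on $F_n$. They therefore generate a copy of $\PS_n$, which contains a pure braid group. Combined with the theorem of Wu and Ye \cite{wy}, this gives the other counterexample to (K) mentioned in section~\ref{s:intro}.
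\end{remark}

Our last application is to normal subgroups. A {\em Nielsen automorphism} is one of the form $x_1 \mapsto x_1x_2$ in some basis. The kernel of the action of $\Out(F_n)$ on $H_1(F_n;\Z)$ is denoted $\IA_n$. The {\em Johnson filtration} consists of the kernels of the maps from $\Out(F_n)$ to the outer automorphism groups of the lower central quotients of $F_n$.

\begin{cor}\label{c:normal}
Let $n \ge 4$ and write $F_n = A * \langle z\rangle * \langle y\rangle$. Suppose that a normal subgroup $\N$ of $\Out(F_n)$ contains the outer class of a non-trivial automorphism $\Psi$ that preserves $A$ and fixes $z$ and $y$. Then $\N$ does not virtually embed in a mapping class group or in a right-angled Artin group.

This applies to the normal closure of any non-zero power of a Nielsen automorphism, to every term of the Johnson filtration and to every term of the derived series of $\IA_n$.
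\end{cor}

\begin{proof}
Let $G = A * \langle z\rangle$ and regard $\Aut(G)$ as a subgroup of $\Out(F_n)$ by Lemma~\ref{l:extend}. Let
$$K = \{h \in A : i_h \in \N \text{ and } \delta_h \in \N\}.$$
Since $\N$ is normal, $K$ is a normal subgroup of $A$. For $g \in A$ we have
$$\Psi\, i_g\, \Psi^{-1} i_g^{-1} = i_{\Psi(g)g^{-1}} \qquad\text{and}\qquad \Psi\, \delta_g\, \Psi^{-1} \delta_g^{-1} = \delta_{\Psi(g)g^{-1}}.$$
Thus $\Psi(g)g^{-1} \in K$, and this element is non-trivial for some $g$. As $A$ has rank at least two, $K$ is a non-abelian free group. The group $\N \cap \Aut(G)$ contains $\delta(K)$ and $p(K)$, and by normality it contains $q_1(K)$. Lemma~\ref{l:crossing} and Corollary~\ref{c:obstruction} complete the proof of the first statement.

For the normal closure of a power of a Nielsen automorphism, take $\Psi$ to be that power of a Nielsen automorphism of $A$; all Nielsen automorphisms of $F_n$ are conjugate. In the other two cases take $\Psi = \delta_g$, where $g \ne 1$ lies sufficiently deep in the derived series of $A$.
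\end{proof}

The mapping class group of a handlebody of genus $n$ is a subgroup of the mapping class group of its boundary, and it maps onto $\Out(F_n)$. For $n \ge 4$ this map is known to have no section over a finite index subgroup; see \cite{he}. A section over any subgroup embeds that subgroup in a mapping class group, so Theorem~\ref{t:main} and Corollary~\ref{c:normal} give the following stronger statement.

\begin{cor}
For $n \ge 4$, the map from the handlebody group of genus $n$ onto $\Out(F_n)$ has no section over any subgroup that contains non-zero powers of $\phi_1,\phi_2$ and $\phi_3$. It also has no section over any finite index subgroup of a group $\N$ as in Corollary~\ref{c:normal}. \qed
\end{cor}

\end{document}
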